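\documentclass[10pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{claim}[proposition]{Claim}
\newtheorem{question}[proposition]{Question}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ds}{ds}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\up}{up}
\DeclareMathOperator{\lo}{lo}
\DeclareMathOperator{\Col}{Col}
\newcommand{\restr}{\upharpoonright}
\newcommand{\subs}{\subseteq}
\numberwithin{equation}{section}

\begin{document}
\title{Successors of singular cardinals and homogeneous sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
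\keywords{partition relations, polarized partition relations, Baumgartner--Hajnal theorem, successor of singular cardinal}
\subjclass{03E02}

\begin{abstract}
We prove Ramsey theorems at the successor of a strong limit cardinal $\mu$ of countable cofinality. In ZFC, every finite coloring of $\mu\times\mu^+$ is constant on a rectangle of type $\mu\times\alpha$, for each $\alpha<\mu^+$. If $\mu$ is a limit of measurable cardinals, then $\mu^+\rightarrow(\alpha)^2_k$ whenever $k<\omega$ and $\alpha<(\mu^+)^{L[a]}$ for some bounded $a\subs\mu$. Relative to infinitely many measurable cardinals, GCH is consistent with $\aleph_{\omega+1}\rightarrow(\alpha)^2_k$ for all $k<\omega$ and all $\alpha$ below the ordinal power $\omega_\omega^{\,\omega_\omega}$.
\end{abstract}
\maketitle

\section{Introduction}

Eisworth and Shelah~\cite{819} construct colorings of $\mu^+$, for $\mu$ singular of countable cofinality, that take every value on every unbounded rectangle. Their work was continued in~\cite{eis} and~\cite{rinot}. This paper studies the same cardinals from the other side, and asks how much of Ramsey's theorem survives there. At $\omega_1$ the contrast is as sharp as it can be: Todor\v{c}evi\'c~\cite{tod} proved $\omega_1\nrightarrow[\omega_1]^2_{\omega_1}$, while Baumgartner and Hajnal~\cite{bh} proved that every finite coloring of $[\omega_1]^2$ has homogeneous sets of all countable order-types. We look for counterparts of the second theorem.

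Recall that $\lambda\rightarrow(\alpha)^2_k$ says that every $c:[\lambda]^2\rightarrow k$ is constant on the pairs from some set of order-type $\alpha$. The {\em polarized} relation
\begin{equation}
\label{pol}
\binom{\mu^+}{\mu}\rightarrow\binom{\alpha}{\mu}_k
\end{equation}
says that every $c:\mu\times\mu^+\rightarrow k$ is constant on a set $A\times B$ with $|A|=\mu$ and $\otp(B)=\alpha$. In this paper $k$ is always finite.

Let $\mu$ be a singular strong limit cardinal of countable cofinality. Erd\H{o}s, Hajnal and Rado~\cite{ehr} showed under GCH that (\ref{pol}) holds for $\alpha=\mu$ and fails for $\alpha=\mu^+$; see Jones~\cite{jones} for unbalanced versions. Shelah~\cite{586} obtained $\alpha=\mu+1$ from the assumption $2^\mu>\mu^+$. Garti and Villaveces~\cite{gv} obtained every $\alpha<\mu^+$ from that assumption, and showed that this persists when $2^\mu$ is collapsed to $\mu^+$. (The last two papers treat uncountable cofinalities as well.) Our Theorem~\ref{rect} proves (\ref{pol}) in ZFC for every $\alpha<\mu^+$. Nothing of the kind is provable at $\omega_2$, where by Prikry~\cite{prikry} the case $\alpha=\omega$ can already fail under GCH.

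For the ordinary relation, the Erd\H{o}s--Rado argument gives $\mu^+\rightarrow(\mu+1)^2_k$. The results we know of that go well beyond this concern successors of regular cardinals; see the survey~\cite{hl}. The closest are those of Foreman and Hajnal~\cite{fh}. They proved $\kappa^+\rightarrow(\alpha)^2_k$ for measurable $\kappa$ and all $\alpha$ below a large ordinal $\Omega(\kappa)<\kappa^+$, and they derived $\omega_2\rightarrow(\omega_1^2+1)^2_2$ from CH and an $\aleph_1$-dense ideal. In Theorem~\ref{meas} we show that if $\mu$ is a limit of measurable cardinals, then
\begin{equation}
\label{ord}
\mu^+\rightarrow(\alpha)^2_k
\end{equation}
for all $\alpha<(\mu^+)^{L[a]}$ and all bounded $a\subs\mu$. This range is closed under ordinal exponentiation and contains, for instance, the first admissible ordinal above $\mu$. In Theorem~\ref{small} we bring (\ref{ord}) down to $\mu=\aleph_\omega$, together with GCH, for all $\alpha$ below the ordinal power $\mu^\mu$.

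These two theorems fall short of the full analogue of~\cite{bh}: we do not obtain (\ref{ord}) for every $\alpha<\mu^+$. Nor do we decide whether $\mu^+\nrightarrow[\mu^+]^2_{\mu^+}$ is a theorem of ZFC.

Several ideas below are borrowed. Approximating an ordinal by smaller ordinals of the same type goes back to Erd\H{o}s and Rado. Deciding colors by ultrafilters on an iterated sum comes from~\cite{bh} and~\cite{fh}, and the use of generic large cardinals for such relations comes from Laver~\cite{laver}. The walks of Section~4 are a simple relative of those in~\cite{tod}.

We close the introduction with notation and background. Throughout, $\mu$ is a singular strong limit cardinal of cofinality $\omega$, $\lambda=\mu^+$, and $0<k<\omega$. Powers with base $\mu$ or $\omega$ are {\em ordinal} powers, while $2^\nu$ is a cardinal power.

We write $\bigoplus v$ for the natural (Hessenberg) sum of a $k$-tuple $v$ of ordinals. It is strictly increasing in each coordinate, and each $\gamma$ equals $\bigoplus v$ for only finitely many $v$. If $\gamma\leq\bigoplus v$, then $\gamma=\bigoplus v'$ for some $v'$ that is coordinatewise at most $v$. If a set of order-type $\omega^\epsilon$ is split into finitely many pieces, then one piece has order-type $\omega^\epsilon$.

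We use two standard facts about large cardinals; see~\cite[\S7 and \S9]{kan}. The first is Rowbottom's theorem: if $U$ is a normal measure on $\kappa$ and $r<\omega$, then the sets $[X]^r$ with $X\in U$ generate an ultrafilter on $[\kappa]^r$. The second is Silver's theorem, relativized to a set of ordinals.

\begin{lemma}
\label{silver}
Suppose $\theta$ is an infinite cardinal below a measurable cardinal and $a\subs\theta$. Regard $L[a]$ as a structure with constants for $a$ and for the ordinals up to $\theta$. There is a closed unbounded class $I$ of indiscernibles above $\theta$, each inaccessible in $L[a]$, such that:
\begin{enumerate}
\item $I$ generates $L[a]$ under Skolem terms;
\item every cardinal $\nu>\theta$ lies in $I$, and $\otp(I\cap\nu)=\nu$;
\item if $\bar\iota<\bar\iota'$ are increasing tuples from $I$ and $\tau(\bar\iota,\bar\iota')$ is an ordinal below $\min\bar\iota'$, then this value is the same for all choices of $\bar\iota'$ above $\bar\iota$;
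\item every increasing map from $I$ to $I$ extends to an elementary embedding of $L[a]$ into itself.
\end{enumerate}
\end{lemma}

\section{Rectangles}

This section is in ZFC and is independent of Sections 3--5. Let $\ds(\beta)$ be the tree of finite strictly decreasing sequences of ordinals below $\beta$. A {\em subtree} is a non-empty subset $T$ closed under initial segments. For $s\in T$, we let $\rk_T(s)$ be the supremum of the ordinals $\rk_T(s')+1$, where $s'$ ranges over the immediate successors of $s$ in $T$. The {\em rank} of $T$ is $\rk_T(\emptyset)$. If $\rk_T(s)\geq\eta+n$, then $s$ has an extension in $T$ of length $|s|+n$ and rank at least $\eta$.

Without the bound on $\beta$, the following lemma is due to Komj\'ath and Shelah~\cite{ks}, and our proof refines theirs. The bound is where countable cofinality is used, much as in the computation of Hanf numbers in~\cite{bk}.

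\begin{lemma}
\label{uniform}
For all $\theta<\mu$ and $\rho<\lambda$ there is a $\beta<\lambda$ such that for every $F:\ds(\beta)\rightarrow\theta$, there is a subtree of rank at least $\rho$ on which $F(s)$ depends only on $|s|$.
\end{lemma}
\begin{proof}
Suppose that each $\beta<\lambda$ has a counterexample $F_\beta$; in particular $\rho>0$. For $h:\omega\rightarrow\theta$ let
\begin{equation*}
T_{\beta,h}=\{s\in\ds(\beta):F_\beta(s\restr i)=h(i)\text{ for all }i\leq|s|\}.
\end{equation*}
Let $r(\beta,s,h)$ be the rank of $s$ in $T_{\beta,h}$ if $s$ belongs to this set, and $0$ otherwise. By assumption $r(\beta,s,h)<\rho$.

Write $\rho$ as an increasing union of sets $R_n$ $(n<\omega)$ of size less than $\mu$. The {\em $n$-code} of a pair $(\beta,s)$ consists of the following data:
\begin{itemize}
\item the value $F_\beta(s)$;
\item for each $h$, the least $l$ such that $r(\beta,s,h)\in R_l$;
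\item for each $h$ such that this $l$ is at most $n$, the ordinal $r(\beta,s,h)$.
\end{itemize}
As $\mu$ is a strong limit, there are fewer than $\mu$ many $n$-codes.

Call a set of pairs $(\beta,s)$ {\em high} if the ordinals $\min(\{\beta\}\cup\ran(s))$ are unbounded in $\lambda$. The one-step extensions of the members of a high set form a high set. Since $\lambda$ is regular, we can recursively choose high sets $Z_n$, consisting of pairs with $|s|=n$, such that
\begin{itemize}
\item for each $i\leq n$, the $n$-code of $(\beta,s\restr i)$ is the same for all $(\beta,s)\in Z_n$, and
\item if $(\beta,s)\in Z_{n+1}$ then $(\beta,s\restr n)\in Z_n$.
\end{itemize}

Let $h(i)$ be the common value of $F_\beta(s)$ on $Z_i$. Then $s\in T_{\beta,h}$ whenever $(\beta,s)$ lies in some $Z_n$. The least $l$ with $r(\beta,s,h)\in R_l$ has a constant value $l_i$ on $Z_i$. Hence there is a single ordinal $r_i$ such that $r(\beta,s\restr i,h)=r_i$ for all $n\geq\max\{i,l_i\}$ and all $(\beta,s)\in Z_n$. Taking $n$ large enough for both $i$ and $i+1$ shows that $r_{i+1}<r_i$ for every $i$, which is impossible.
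\end{proof}

\begin{theorem}
\label{rect}
Let $\mu$ be a singular strong limit cardinal of countable cofinality. Then
\begin{equation*}
\binom{\mu^+}{\mu}\rightarrow\binom{\alpha}{\mu}_k
\end{equation*}
for every $\alpha<\mu^+$ and $k<\omega$.
\end{theorem}
\begin{proof}
Fix $c:\mu\times\lambda\rightarrow k$ and an increasing sequence $\langle\nu_m:m<\omega\rangle$ of infinite cardinals cofinal in $\mu$. Let $\beta$ be given by Lemma~\ref{uniform} for $\theta=2^{\aleph_0}$ and $\rho=\omega\cdot(\alpha+1)$.

For $p,q<\lambda$, write $p\equiv_m q$ if $c(x,p)=c(x,q)$ for all $x<\nu_m$. This equivalence relation has fewer than $\mu$ classes. By recursion on $\gamma<\lambda$ define
\begin{equation*}
E_\gamma=\{p<\lambda:(\forall\gamma'<\gamma)(\forall m<\omega)(\exists q<p)[q\in E_{\gamma'}\wedge q\equiv_m p]\}.
\end{equation*}
By induction, each $E_\gamma$ contains a final segment of $\lambda$. Indeed, for each $\gamma'<\gamma$, each $m$, and each unbounded $\equiv_m$-class, pick a member of $E_{\gamma'}$ in that class. At most $\mu$ ordinals are picked, and any $p$ above all of them and above all bounded classes is in $E_\gamma$.

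We may therefore choose ordinals $y(s,u)$, for $s\in\ds(\beta)$ and $u\in{}^{|s|}\omega$, such that $y(\emptyset,\emptyset)\in E_\beta$ and
\begin{equation}
\label{clone}
y(s^\frown\gamma,u^\frown m)\in E_\gamma\cap y(s,u),\qquad y(s^\frown\gamma,u^\frown m)\equiv_m y(s,u).
\end{equation}
The set $Y$ of these ordinals has size at most $\mu$. Write it as an increasing union of sets $Y_d$ $(d<\omega)$ with $|Y_d|\leq\nu_d$. By the pigeonhole principle there is a set $K_d\subs(2^{\nu_d})^+$ of size $\nu_d$ such that $c(\cdot,y)$ is constant on $K_d$ for every $y\in Y_d$. For $y\in Y$, define $w(y):\omega\rightarrow k\cup\{*\}$ by letting $w(y)(d)$ be this constant value if $y\in Y_d$, and $*$ otherwise.

The function $F(s)=\langle w(y(s,u)):u\in{}^{|s|}\omega\rangle$ takes at most $2^{\aleph_0}$ values. So there are a subtree $T$ of rank at least $\omega\cdot(\alpha+1)$ and functions $w_u$ $(u\in{}^{<\omega}\omega)$ such that
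\begin{equation}
\label{wu}
w(y(s,u))=w_u\quad\text{whenever $s\in T$ and $|s|=|u|$.}
\end{equation}
Each $w_u$ takes the value $*$ only finitely often. Let $j(u)<k$ be its limit along a fixed non-principal ultrafilter on $\omega$. Write $u\sqsubset_m u'$ if $u'$ properly extends $u$ and all the new entries are at least $m$, and write $u\sqsubseteq_m u'$ to allow equality.

\begin{claim}
There are $j<k$, $u_0$ and $m_0$ such that whenever $u_0\sqsubseteq_{m_0}u$ and $m<\omega$, there is a $u'$ with $u\sqsubset_m u'$ and $j(u')=j$.
\end{claim}
\begin{proof}
Suppose not, and set $v_0=\emptyset$ and $l_0=0$. For each $j<k$ in turn, the failure of the claim for $(j,v_j,l_j)$ gives $v_{j+1}\sqsupseteq_{l_j}v_j$ and $l_{j+1}\geq l_j$ such that $j(u')\neq j$ whenever $v_{j+1}\sqsubset_{l_{j+1}}u'$. This leaves no possible value for $j(v_k{}^\frown l_k)$.
\end{proof}

Set $d_0=0$. By recursion on $n\geq1$, choose $u_n$, then $d_n$, and then $m_n$, so that
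\begin{enumerate}
\item $u_{n-1}\sqsubset_{m_{n-1}}u_n$ and $j(u_n)=j$;
\item $d_n>d_{n-1}$, and $w_{u_i}(d_n)=j$ for $1\leq i\leq n$;
\item $m_n\geq m_{n-1}$ and $K_{d_n}\subs\nu_{m_n}$.
\end{enumerate}
The claim provides (1), and (2) only asks us to meet finitely many members of the ultrafilter. Put
\begin{equation*}
A=\bigcup_{n\geq1}K_{d_n},\qquad B=\{y(s,u_i):i\geq1,\ s\in T,\ |s|=|u_i|\}.
\end{equation*}

Clearly $|A|=\mu$. Let $x\in K_{d_n}$ and $y=y(s,u_i)\in B$. If $i\leq n$, then $c(x,y)=j$ by (2) and~(\ref{wu}). If $i>n$, then $u_n\sqsubset_{m_n}u_i$, so $y\equiv_{m_n}y(s\restr|u_n|,u_n)$ by~(\ref{clone}). Since $x<\nu_{m_n}$, we again have $c(x,y)=j$.

It remains to estimate $\otp(B)$. We show by induction on $\epsilon$ that if $i\geq1$, $s\in T$, $|s|=|u_i|$ and $\rk_T(s)\geq\omega\cdot\epsilon$, then
\begin{equation*}
\otp(B\cap y(s,u_i))\geq\epsilon.
\end{equation*}
Given $\epsilon'<\epsilon$, extend $s$ to some $s'\in T$ of length $|u_{i+1}|$ and rank at least $\omega\cdot\epsilon'$. Then $y(s',u_{i+1})$ is a member of $B$ below $y(s,u_i)$, and the part of $B$ below it has order-type at least $\epsilon'$. This completes the induction. Since $T$ has a node of length $|u_1|$ and rank at least $\omega\cdot\alpha$, we conclude that $\otp(B)\geq\alpha$.
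\end{proof}

\section{Convergent sets}

We turn to the ordinary relation. The purpose of this section is to replace homogeneity by a weaker property that is easier to arrange. Fix $c:[\lambda]^2\rightarrow k$, and write $c(x,y)$ for the color of $\{x,y\}$ when $x<y$.

\begin{definition}
A set $H\subs\lambda$ is {\em convergent} (for $c$) if the following holds for every $\delta<\lambda$ of uncountable cofinality such that $H\cap\delta$ is unbounded in $\delta$. There is a function $g:H\cap\delta\rightarrow k$ such that for each $\gamma<\delta$, all sufficiently large $y\in H\cap\delta$ satisfy
\begin{equation*}
c(x,y)=g(x)\quad\text{for every }x\in H\cap\gamma.
\end{equation*}
\end{definition}

Subsets of convergent sets are convergent. Given a $k$-tuple $v$ of ordinals, call a set $A\subs\lambda$ {\em $v$-rich} if for each $j<k$, it has $j$-homogeneous subsets of every order-type less than $\mu^{v_j}$.

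\begin{proposition}
\label{rich}
If $\gamma<\lambda$ and $A$ is a convergent set with $\otp(A)\geq\mu^\gamma$, then $A$ is $v$-rich for some $v$ with $\bigoplus v=\gamma$.
\end{proposition}
\begin{proof}
We use induction on $\gamma$, the case $\gamma=0$ being trivial. If $\gamma$ is a limit, choose a suitable tuple for each $\gamma'<\gamma$ and let $v$ be their coordinatewise supremum. Then $A$ is $v$-rich and $\bigoplus v\geq\gamma$, and we can decrease $v$ to obtain equality.

Now assume the statement for $\gamma$, and let $\otp(A)\geq\mu^{\gamma+1}$. Consider an uncountable regular $\tau<\mu$. Let $A_0$ be the initial segment of $A$ of order-type $\mu^\gamma\cdot\tau$. Its supremum $\delta$ has cofinality $\tau$, so convergence gives a function $g$ on $A_0$. The ordinal $\mu^\gamma\cdot\tau$ is a power of $\omega$, and hence for some $j<k$ the set $A_1=g^{-1}\{j\}$ has the same order-type as $A_0$.

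By recursion on $\xi<\tau$ we choose sets $B_\xi\subs A_1$ of order-type $\mu^\gamma$, each bounded in $\delta$, such that
\begin{equation}
\label{cross}
\xi<\xi',\ x\in B_\xi,\ y\in B_{\xi'}\ \Longrightarrow\ x<y\text{ and }c(x,y)=j.
\end{equation}
This is possible because the earlier sets have bounded union in $\delta$, and every non-empty final segment of $A_1$ has order-type $\mu^\gamma\cdot\tau$. By the induction hypothesis each $B_\xi$ is $v$-rich for one of the finitely many $v$ with $\bigoplus v=\gamma$. Passing to a subsequence of length $\tau$, we may assume that $v$ does not depend on $\xi$.

There are finitely many possibilities for $(j,v)$, so we can fix a pair that occurs for unboundedly many $\tau<\mu$. Let $\sigma=\cf(\mu^{v_j})$, which is less than $\mu$, and take one of these $\tau$ above $\sigma$. Any $\sigma$ consecutive sets $B_\xi$ together contain a $j$-homogeneous set of order-type at least $\mu^{v_j}$. For $v_j=0$ a single point will do. Otherwise, take $j$-homogeneous subsets of the successive $B_\xi$ whose order-types are cofinal in $\mu^{v_j}$, and use~(\ref{cross}).

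Since $\sigma\cdot\tau=\tau$, another use of~(\ref{cross}) gives a $j$-homogeneous subset of $A$ of order-type at least $\mu^{v_j}\cdot\tau$. These ordinals are cofinal in $\mu^{v_j+1}$. Hence $A$ is rich for the tuple obtained from $v$ by adding $1$ to $v_j$, and that tuple has natural sum $\gamma+1$.
\end{proof}

\begin{corollary}
\label{extract}
Let $\epsilon<\lambda$ and let $\gamma$ be the natural sum of $k$ copies of $\epsilon$. A convergent set of order-type at least $\mu^\gamma$ has homogeneous subsets of every order-type less than $\mu^\epsilon$.
\end{corollary}
\begin{proof}
If $\bigoplus v=\gamma$, then $v_j\geq\epsilon$ for some $j$.
\end{proof}

\section{Walks and measures}

In this section we construct convergent sets. To cover $\aleph_\omega$ as well as limits of measurable cardinals, we allow our ultrafilters to live in generic extensions. On a first reading, one may take all the models in the next definition to be $V$.

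\begin{definition}
\label{system}
Let $\langle\kappa_n:n<\omega\rangle$ be an increasing sequence of uncountable regular cardinals cofinal in $\mu$. A {\em measure system} for this sequence consists of generic extensions $V_0\supseteq V_1\supseteq\cdots$ of $V$ and a sequence $\langle U_n:0<n<\omega\rangle$ such that
\begin{enumerate}
\item $\lambda$ is regular in $V_0$;
\item every $\kappa_m$-sequence of elements of $V$ that lies in $V_m$ belongs to $V$;
\item $\langle U_n:n>m\rangle\in V_m$;
\item $U_n$ is an ultrafilter on $\mathcal{P}(\kappa_n)\cap V$ that contains no bounded set and is closed under intersections of sequences from $V$ of length less than $\kappa_n$.
\end{enumerate}
The system is {\em normal} if every $V_m$ is $V$ and every $U_n$ is a normal measure.
\end{definition}

We still have a measure system after discarding finitely many initial terms and renumbering. Cardinalities are computed in $V$ unless we say otherwise.

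\begin{definition}
A {\em term} is an ordinal-valued function $t\in V$ whose domain has the form $\prod_{n<\omega}[\kappa_n]^{r_n}$, where the $r_n=r_n(t)$ are natural numbers and all but finitely many are $0$. Unless the system is normal, we also require $r_n\leq1$ for all $n$. Given a set $\mathcal{T}$ of terms and a sequence $\vec X$ of sets $X_n\subs\kappa_n$, let
\begin{equation*}
\mathcal{T}[\vec X]=\{t(u_0,u_1,\dots):t\in\mathcal{T}\text{ and }u_n\in[X_n]^{r_n(t)}\text{ for all }n\}.
\end{equation*}
\end{definition}

Let $U_n^r$ be the filter on $\mathcal{P}([\kappa_n]^r)\cap V$ generated by the sets $[X]^r$ with $X\in U_n$. It is an ultrafilter for every $r$ that can occur in a term: trivially if $r\leq1$, and by Rowbottom's theorem if the system is normal.

\begin{proposition}
\label{main}
Suppose we are given a measure system, an ordinal $\beta<\lambda$, a set $\mathcal{T}\in V$ of at most $\kappa_0$ terms with values in $\beta$, and a coloring $c:[\lambda]^2\rightarrow k$ in $V$. Then $V$ contains a strictly increasing $\pi:\beta\rightarrow\lambda$ and a sequence $\vec X$ such that
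\begin{itemize}
\item $X_0=\kappa_0$ and $X_n\in U_n$ for $n>0$, and
\item the image of $\mathcal{T}[\vec X]$ under $\pi$ is convergent.
\end{itemize}
\end{proposition}

The idea is to let each $z<\beta$ step up to a larger ordinal $\up(z)$, and to make $\pi(z)$ imitate $\pi(\up(z))$. We cannot demand that these two ordinals agree on all earlier points, because there are $2^\mu$ ways of coloring $\mu$ points. We demand instead that they agree modulo each of a small family of ultrafilters, and at the end we discard the points of disagreement.

\begin{proof}
We work in $V_0$. The word ``least'' refers to a fixed well-ordering, lying in $V$, of $H(\chi)^V$ for some large $\chi$.

\medskip
\noindent{\sf Step 1: The ultrafilters}
\medskip

Let $J_m$ be the set of pairs $(t,\bar u)$ with $t\in\mathcal{T}$ and $\bar u\in\prod_{n\leq m}[\kappa_n]^{r_n(t)}$. Note that $|J_m|\leq\kappa_m$. To each $(t,\bar u)\in J_m$ we assign an ultrafilter $W(t,\bar u)$ on $\mathcal{P}(\beta)\cap V$. If $r_n(t)=0$ for all $n>m$, it is the principal ultrafilter at $t(\bar u,\emptyset,\emptyset,\dots)$. For smaller $m$ we use the downward recursion
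\begin{equation}
\label{fubini}
A\in W(t,\bar u)\iff\{u:A\in W(t,\bar u^\frown u)\}\in U_{m+1}^{r_{m+1}(t)}.
\end{equation}
This equivalence holds trivially in the principal case too. The restriction of $W$ to $\bigcup_{n\geq m}J_n$ lies in $V_m$. In particular, the set on the right of~(\ref{fubini}) is a member of $V_{m+1}$. It therefore lies in $V$ by Definition~\ref{system}(2), and so (\ref{fubini}) does define an ultrafilter.

Suppose $\gamma\leq\beta$, $f:\gamma\rightarrow\lambda$ is in $V$, and $p<\lambda$ lies above $\ran(f)$. The {\em type} $\tp_m(p/f)$ is the function on $J_m$ that sends $(t,\bar u)$ to the $j<k$ with
\begin{equation*}
\{x<\gamma:c(f(x),p)=j\}\in W(t,\bar u),
\end{equation*}
or to $*$ if there is no such $j$. The type belongs to $V_m$, and hence to $V$.

\medskip
\noindent{\sf Step 2: The walks}
\medskip

In $V$, write $\beta+1$ as the union of sets $\{\beta\}=D_{-1}\subs D_0\subs D_1\subs\cdots$ with $|D_m|\leq\kappa_m$ for $m\geq 0$. The {\em level} $\ell(y)$ of $y\leq\beta$ is the least $m$ with $y\in D_m$. Define
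\begin{align*}
\up(y)&=\min(D_{\ell(y)-1}\setminus y) &&\text{for }y<\beta,\\
\lo(y)&=\sup\{x+1:x\in D_{\ell(y)}\cap y\} &&\text{for }y\leq\beta.
\end{align*}
The {\em walk} from $x$ is the sequence $x,\up(x),\up(\up(x)),\dots$. It increases while its levels decrease, so it ends at $\beta$. By induction along the walk, each of its members $z$ satisfies $z=\min(D_{\ell(z)}\setminus x)$, and thus $\lo(z)\leq x\leq z$.

Call $z$ a {\em child} of $y$ if $\up(z)=y$. We need two observations.
\begin{enumerate}
\item[(a)] Every $x\in[\lo(y),y)$ has $\ell(x)>\ell(y)$ and $\up(x)\leq y$.
\item[(b)] The intervals $[\lo(z),z]$, for $z$ a child of $y$, partition $[\lo(y),y)$. If $z<z'$ are children of $y$, then $\ell(z)\leq\ell(z')$.
\end{enumerate}
The first holds because $[\lo(y),y)$ misses $D_{\ell(y)}$. For the second, let $z$ be a child of $y$. Then $\ell(y)<\ell(z)$ and $[z,y)$ misses $D_{\ell(z)-1}$. It follows that $[\lo(z),z]\subs[\lo(y),y)$. It also follows that any later child $z'$ has $\ell(z')\geq\ell(z)$, and so $\lo(z')>z$. Finally, by (a) the walk from any $x\in[\lo(y),y)$ passes through $y$. The member just before $y$ is a child whose interval contains $x$.

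\medskip
\noindent{\sf Step 3: The embedding}
\medskip

For a strictly increasing function $g\in V$ from an ordinal greater than $\up(z)$ into $\lambda$, consider the requirement
\begin{equation*}
\tp_{\ell(z)}\bigl(g(z)\,/\,g\restr\lo(z)\bigr)=\tp_{\ell(z)}\bigl(g(\up(z))\,/\,g\restr\lo(z)\bigr).\tag{$\star_z$}
\end{equation*}
Suppose $f:\lo(y)\rightarrow\lambda$ is strictly increasing and in $V$. A {\em $y$-extension} of $f$ is a strictly increasing $g:y+1\rightarrow\lambda$ in $V$ that extends $f$ and satisfies $(\star_z)$ for all $z\in[\lo(y),y)$. We call $g(y)$ its {\em top}. By (a), this notion makes sense and refers only to types $\tp_n$ with $n>\ell(y)$.

\begin{claim}
\label{extension}
For every $y\leq\beta$ and every such $f$, each sufficiently large $p<\lambda$ is the top of a $y$-extension of $f$.
\end{claim}
\begin{proof}
We use induction on $y$. Given $p<\lambda$, we attempt the following recursion along the children $z$ of $y$, taken in increasing order. Let $f_z$ be the union of $f$ and the functions $g_{z'}$ chosen at earlier children. By (b), its domain is $\lo(z)$. If $p$ lies above $\ran(f_z)$, put
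\begin{equation*}
\sigma_z=\tp_{\ell(z)}(p/f_z),
\end{equation*}
and let $g_z$ be the least $z$-extension of $f_z$ whose top $q$ satisfies $\tp_{\ell(z)}(q/f_z)=\sigma_z$. If $p$ is not above $\ran(f_z)$, or if there is no such extension, then the attempt fails at $z$.

We must check that this recursion stays in $V$. By (b), the children come in order of level. Suppose the part of the recursion that concerns children of level less than $m$ belongs to $V$. The part that concerns level $m$ refers only to types $\tp_n$ with $n\geq m$, so it can be carried out in $V_m$. There are at most $\kappa_m$ children of level $m$. Thus Definition~\ref{system}(2) puts each initial segment of this part, and the whole part, in $V$. In particular $f_z$ and $\langle\sigma_{z'}:z'<z\rangle$ belong to $V$ whenever the recursion reaches $z$.

The function $f_z$ depends on $p$ only through $\langle\sigma_{z'}:z'<z\rangle$, and $g_z$ depends on $p$ only through $\langle\sigma_{z'}:z'\leq z\rangle$. For each $z$, there are at most $2^{\kappa_{\ell(z)}}<\mu$ such sequences in $V$. So as $p$ and $z$ vary, at most $\mu$ different objects $f_z$, $\sigma_z$ and $g_z$ occur. Since $\lambda$ is regular in $V_0$, there is a $p_0<\lambda$ that lies above
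\begin{itemize}
\item the ranges of $f$ and of all the $g_z$ that occur, and
\item all the bounded sets of the form $\{q:\tp_{\ell(z)}(q/f_z)=\sigma_z\}$, where the pair $(f_z,\sigma_z)$ occurs.
\end{itemize}

Let $p>p_0$. At each child $z$, the ordinal $p$ lies above $\ran(f_z)$. The set of $q$ with $\tp_{\ell(z)}(q/f_z)=\sigma_z$ contains $p$, and must therefore be unbounded. By the induction hypothesis for $z$, some such $q$ is the top of a $z$-extension of $f_z$. So the attempt never fails.

Let $g$ be the union of $f$, the functions $g_z$, and $\{(y,p)\}$. Grouping the children by level exhibits $g$ as the union of an $\omega$-sequence of members of $V$, so $g\in V$. If $z$ is a child of $y$, then $(\star_z)$ holds by the choice of $g_z$. Every other point of $[\lo(y),y)$ lies in $[\lo(z),z)$ for some child $z$, and its requirement is met by $g_z$.
\end{proof}

Since $\lo(\beta)=0$, the claim gives a strictly increasing $\pi:\beta+1\rightarrow\lambda$ in $V$ satisfying $(\star_z)$ for all $z<\beta$.

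\medskip
\noindent{\sf Step 4: Discarding the disagreements}
\medskip

For $z<\beta$ let
\begin{equation*}
A_z=\{x<\lo(z):c(\pi(x),\pi(z))\neq c(\pi(x),\pi(\up(z)))\},
\end{equation*}
and let $S=\beta\setminus\bigcup_{z<\beta}A_z$. By $(\star_z)$,
\begin{equation}
\label{null}
A_z\notin W(t,\bar u)\quad\text{for all }(t,\bar u)\in J_{\ell(z)}.
\end{equation}

Fix $n>0$. Whenever $z<\beta$, $\ell(z)<n$, $(t,\bar u)\in J_{n-1}$ and $A_z\notin W(t,\bar u)$, the equivalence~(\ref{fubini}) gives a set $X\in U_n$ such that
\begin{equation*}
A_z\notin W(t,\bar u^\frown u)\quad\text{for all }u\in[X]^{r_n(t)}.
\end{equation*}
Take the least such $X$ in each case. This family of at most $\kappa_{n-1}$ sets is defined in $V_{n-1}$, so it lies in $V$, and its intersection $X_n$ belongs to $U_n$. Put $X_0=\kappa_0$. The sequence $\vec X$ is in $V$, being an $\omega$-sequence of members of $V$.

Let $x=t(u_0,u_1,\dots)$ with $u_n\in[X_n]^{r_n(t)}$ for all $n$, and let $z<\beta$. Starting from~(\ref{null}), an induction shows that $A_z\notin W(t,\langle u_0,\dots,u_n\rangle)$ for all $n\geq\ell(z)$. For large $n$ this ultrafilter is principal at $x$, so $x\notin A_z$. Hence $\mathcal{T}[\vec X]\subs S$.

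\medskip
\noindent{\sf Step 5: Convergence}
\medskip

Let $\delta\leq\beta$ have uncountable cofinality. There is a least $m\geq0$ such that $D_m\cap\delta$ is unbounded in $\delta$. Put $w=\min(D_{m-1}\setminus\delta)$. Given $\gamma<\delta$, choose $d\in D_m\cap\delta$ above both $\gamma$ and $D_{m-1}\cap\delta$.

Consider the walk from some $y$ with $d<y<\delta$. It cannot step past $w$ while its level is at least $m$, and $w$ is the only member of $D_{m-1}$ in $(d,w]$. So the first member of the walk with level less than $m$ is $w$. Each earlier member $z$ has $d\in D_{\ell(z)}\cap z$, and so $\lo(z)>\gamma$. By the definition of $S$, the color with a point of $S\cap\gamma$ does not change along these steps:
\begin{equation*}
c(\pi(x),\pi(y))=c(\pi(x),\pi(w))\quad\text{for all }x\in S\cap\gamma.
\end{equation*}
The ordinal $w$ depends only on $\delta$. Since $\pi$ is strictly increasing, it follows that $\pi[S]$ is convergent, and so is the image of $\mathcal{T}[\vec X]$.
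\end{proof}

\section{The main theorems}

It remains to find small sets of terms for which $\mathcal{T}[\vec X]$ is long, whatever $\vec X$ may be.

\begin{theorem}
\label{meas}
Suppose $\mu$ is the supremum of an increasing $\omega$-sequence of measurable cardinals, and let $a$ be a bounded subset of $\mu$. Then
\begin{equation*}
\mu^+\rightarrow(\alpha)^2_k\quad\text{for all }\alpha<(\mu^+)^{L[a]}\text{ and }k<\omega.
\end{equation*}
\end{theorem}
\begin{proof}
Choose an infinite cardinal $\theta<\mu$ with $a\subs\theta$, and an increasing sequence of measurable cardinals $\kappa_n>\theta$ cofinal in $\mu$. Normal measures on these cardinals form a normal measure system. Let $I$ be as in Lemma~\ref{silver} and let $\beta=(\mu^+)^{L[a]}$. Then $\beta$ is less than the first member of $I$ above $\mu$, and in particular $\beta<\lambda$.

Consider the functions on products $[\kappa_0]^{r_0}\times\dots\times[\kappa_l]^{r_l}$ of the form
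\begin{equation*}
(u_0,\dots,u_l)\longmapsto\tau(u_0,\dots,u_l,\mu,\mu^+,\dots,\mu^{+i}),
\end{equation*}
where $\tau$ is a Skolem term of $L[a]$, $i<\omega$, each $u_n$ is listed in increasing order, and the successor cardinals are those of $V$. Replace any value that is not an ordinal below $\beta$ by $0$. This gives a set $\mathcal{T}$ of at most $\theta$ terms. Given $c:[\lambda]^2\rightarrow k$, let $\pi$ and $\vec X$ be as in Proposition~\ref{main}.

Put $\kappa_{-1}=0$ and $X=\bigcup_n\bigl((X_n\cap I)\setminus\kappa_{n-1}\bigr)$. Each $I\cap\kappa_n$ is closed and unbounded in $\kappa_n$, so $X$ has order-type $\mu$. The increasing map that sends $I\cap\mu$ onto $X$ and fixes $I\setminus\mu$ extends to an elementary embedding $e:L[a]\rightarrow L[a]$. It fixes $\mu$, and therefore fixes $\beta$.

By parts (1) and (3) of Lemma~\ref{silver}, every $\gamma<\beta$ can be written as $\tau(\bar\iota,\mu,\mu^+,\dots,\mu^{+i})$ with $\bar\iota$ an increasing tuple from $I\cap\mu$. Then
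\begin{equation*}
e(\gamma)=\tau(e(\bar\iota),\mu,\mu^+,\dots,\mu^{+i})\in\mathcal{T}[\vec X].
\end{equation*}
So $\mathcal{T}[\vec X]$ has order-type $\beta$, and $c$ has a convergent set of order-type $\beta$. Since $\beta$ is a cardinal of $L[a]$ above $\mu$, it is closed under natural sums and under $\gamma\mapsto\mu^\gamma$. Corollary~\ref{extract}, applied with $\epsilon=\alpha+1$, finishes the proof.
\end{proof}

At small cardinals we do not have Rowbottom's theorem, so a term may use only one variable from each $\kappa_n$. Cantor normal forms supply such terms.

\begin{proposition}
\label{cnf}
If some sequence cofinal in $\mu$ has a measure system, then $\mu^+\rightarrow(\alpha)^2_k$ for all $\alpha<\mu^\mu$ and $k<\omega$.
\end{proposition}
\begin{proof}
Choose $\epsilon<\mu$ with $\alpha<\mu^\epsilon$, and let $\gamma<\mu$ be the natural sum of $k$ copies of $\epsilon$. We may assume $\gamma<\kappa_0$. Let $\beta=\mu^\gamma$, and let $\mathcal{T}$ consist of the terms
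\begin{equation}
\label{cnfterm}
(\xi_0,\dots,\xi_{l-1})\longmapsto\mu^{\rho_0}\cdot\xi_0+\dots+\mu^{\rho_{l-1}}\cdot\xi_{l-1}\qquad(\xi_i<\kappa_{n_i}),
\end{equation}
where $l<\omega$, $\gamma>\rho_0>\dots>\rho_{l-1}$, and $n_0<\dots<n_{l-1}$. There are at most $\kappa_0$ of them. By Proposition~\ref{main} and Corollary~\ref{extract}, it suffices to show that $\mathcal{T}[\vec X]$ has order-type $\mu^\gamma$ whenever each $X_n$ is unbounded in $\kappa_n$.

For $\rho\leq\gamma$ and $n<\omega$, let $C(\rho,n)\subs\mu^\rho$ be the set of values~(\ref{cnfterm}) in which $\rho_i<\rho$, $n_i\geq n$ and $\xi_i\in X_{n_i}$ for all $i<l$. We prove $\otp(C(\rho,n))=\mu^\rho$ by induction on $\rho$. First, $C(0,n)=\{0\}$. Next suppose $\rho'<\rho$, $n'\geq n$ and $\xi\in X_{n'}$. Then $C(\rho,n)$ contains a translate of $C(\rho',n'+1)$ inside the interval $[\mu^{\rho'}\cdot\xi,\mu^{\rho'}\cdot(\xi+1))$. The available $\xi$ form a set of order-type $\mu$, so $\otp(C(\rho,n))\geq\mu^{\rho'+1}$. As $\rho'<\rho$ was arbitrary, we are done.
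\end{proof}

\begin{theorem}
\label{small}
Assume GCH and the existence of infinitely many measurable cardinals. Then there is a generic extension in which GCH holds and
\begin{equation*}
\aleph_{\omega+1}\rightarrow(\alpha)^2_k\quad\text{for all }\alpha<\omega_\omega^{\,\omega_\omega}\text{ and }k<\omega.
\end{equation*}
\end{theorem}
\begin{proof}
Call the ground model $M$. In $M$, let $\langle\kappa_n:n<\omega\rangle$ be an increasing sequence of measurable cardinals with supremum $\mu$, and let $\lambda=\mu^+$. Let $j_n:M\rightarrow N_n$ be the ultrapower by a normal measure on $\kappa_n$. Put $\theta_0=\aleph_1$ and $\theta_{n+1}=\kappa_n^{++}$, and consider the L\'evy collapses
\begin{equation*}
\mathbb{P}_n=\Col(\theta_n,{<}\kappa_n),\qquad j_n(\mathbb{P}_n)=\Col(\theta_n,{<}j_n(\kappa_n))\cong\mathbb{P}_n\times\mathbb{Q}_n.
\end{equation*}
Since $N_n$ is closed under $\kappa_n$-sequences, the second poset is the same in $M$ and in $N_n$. It is $\theta_n$-closed, and by GCH it has size $\kappa_n^+$. Let $\langle G_n\times H_n:n<\omega\rangle$ be $M$-generic for the full-support product of the posets $\mathbb{P}_n\times\mathbb{Q}_n$, and put
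\begin{equation*}
V=M[\langle G_n:n<\omega\rangle],\qquad V_m=V[\langle H_n:n>m\rangle].
\end{equation*}

The product of the factors with index at most $m$ has size at most $\kappa_m^+$, and the product of the remaining factors is $\kappa_m^{++}$-closed. By Easton's lemma (see~\cite{cummings}), the latter adds no $\kappa_m^+$-sequences of ordinals over the extension by the former. The same holds for subproducts. Writing $G_{\leq m}$ for $\langle G_n:n\leq m\rangle$, and likewise for $H$, we obtain:
\begin{enumerate}
\item[(i)] every $(\kappa_m^+)^M$-sequence of ordinals in $V_m$ lies in $M[G_{\leq m}]$;
\item[(ii)] every $(\kappa_m^+)^M$-sequence of ordinals in $V_0$ lies in $M[G_{\leq m}][H_{\leq m}]$.
\end{enumerate}

By (ii), $\lambda$ does not have cofinality less than $\mu$ in $V_0$. As $\mu$ is singular, $\lambda$ remains regular there. By (i), the uncountable cardinals of $V$ below $\mu$ are the $\theta_n$, the $\kappa_n$ and the $(\kappa_n^+)^M$, and GCH holds below $\mu$. Thus $\mu=\aleph_\omega$ and $\lambda=\aleph_{\omega+1}$ in $V$. The forcing that yields $V$ has size $\lambda$ and adds no $\omega$-sequences, so GCH also holds at and above $\mu$.

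It remains to produce a measure system over $V$. We have verified clause (1) of Definition~\ref{system}, and clause (2) follows from (i). The embedding $j_n$ fixes each condition in $\prod_{i\leq n}\mathbb{P}_i$, so it lifts to
\begin{equation*}
j_n:M[G_{\leq n}]\rightarrow N_n[G_{\leq n}][H_n].
\end{equation*}
Let $U_n=\{X\in\mathcal{P}(\kappa_n)\cap M[G_{\leq n}]:\kappa_n\in j_n(X)\}$. The sequence $\langle U_n:n>m\rangle$ can be defined in $V_m$, which gives clause (3). By (i), $M[G_{\leq n}]$ contains every subset of $\kappa_n$ in $V$, and every sequence in $V$ of fewer than $\kappa_n$ such sets. Since $j_n$ has critical point $\kappa_n$, clause (4) follows. Now apply Proposition~\ref{cnf} in $V$.
\end{proof}

\section{Conclusions}

We finish by comparing these results with the coloring theorems. If $2^\mu=\mu^+$, then by~\cite{ehr} there is a $2$-coloring of $\mu\times\mu^+$ that is constant on no rectangle $A\times B$ with $|A|=\mu$ and $B$ unbounded. Together with Theorem~\ref{rect}, this locates the boundary exactly.

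\begin{corollary}
Suppose $\mu$ is a singular strong limit cardinal of countable cofinality, $2^\mu=\mu^+$, and $2\leq k<\omega$. Then (\ref{pol}) holds if and only if $\alpha<\mu^+$. In particular, GCH decides (\ref{pol}) at $\mu=\aleph_\omega$ for every $\alpha$.
\end{corollary}

In the model of Theorem~\ref{small}, GCH gives $\aleph_{\omega+1}\nrightarrow[\aleph_{\omega+1}]^2_{\aleph_{\omega+1}}$, again by~\cite{ehr}. So the strongest square-brackets coloring theorem can hold at $\aleph_{\omega+1}$ while every finite coloring has homogeneous sets of order-types $\omega_\omega^2$, $\omega_\omega^{\,\omega}$, $\omega_\omega^{\,\omega_1}$, and so on.

None of the three theorems extends to $\aleph_0$ colors. Let $\langle\nu_n:n<\omega\rangle$ be an increasing sequence of infinite cardinals cofinal in $\mu$. For the polarized relation, color $(x,y)$ by the least $n$ with $x<\nu_n$. For the ordinary relation, take $\mu^+$ distinct members of $\prod_n\nu_n$ and color each pair by the first coordinate at which they differ. A set homogeneous in color $n$ then has size at most $\nu_n$.

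The counting argument in Claim~\ref{extension} needs fewer than $\mu$ ultrafilters at each level, and this is what limits the order-types in Theorems~\ref{meas} and~\ref{small}. Theorem~\ref{rect} avoids both that limit and the large cardinals, but only one side of its rectangle is long. We leave the following open.

\begin{question}
Is it consistent that some singular $\mu$ satisfies $\mu^+\rightarrow(\alpha)^2_2$ for all $\alpha<\mu^+$?
\end{question}

\begin{question}
Does GCH imply $\aleph_{\omega+1}\rightarrow(\omega_\omega\cdot2)^2_2$?
\end{question}

\end{document}
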